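\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Meas{{\mathrm{Meas}}}
\def\Aut{{\mathrm{Aut}}}
\def\ab{{\mathrm{ab}}}
\def\PP{{\mathcal P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Short Proof of the Boston--Bush--Hajir Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boston, Bush and Hajir have proposed a heuristic for the $p$-class towers
of imaginary quadratic fields, $p$ an odd prime. It rests on a formula for
the probability that random relations inverted by an involution present a
given finite $p$-group $G$. We prove this formula by a single double count.
Each generator is multiplied by an element encoding one relation, and the
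two factors are recovered in $G$ as the inverted and fixed parts of their
product. The problem then becomes that of counting ordinary generating
tuples of $G$. As in the work of Boston and Wood, no kernel invariance
hypothesis is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Heuristics for $p$-class groups and $p$-class towers}

In the early 1980s, Cohen and Lenstra \cite{CL} predicted that, for an odd
prime $p$, a finite abelian $p$-group $G$ occurs as the $p$-class group of
an imaginary quadratic field with frequency proportional to $1/|\Aut(G)|$.
Friedman and Washington \cite{FW} obtained the same distribution from
random presentations of abelian groups. The Galois group of the whole
$p$-class tower carries more structure: by work of Koch and Venkov
\cite{KV}, it has a presentation with equally many generators and
relations, all inverted by an involution $\sigma$. Boston, Bush and Hajir
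\cite{BBH} chose such relations at random and so defined a probability
$\Meas_n(G)$. They conjectured that it is the frequency of $G$ as the
maximal $p$-class $n$ quotient of the tower group, among the fields whose
class group has the appropriate $p$-rank.

Their main theorem evaluates this probability. Throughout, we fix the odd
prime $p$ and a rank $g\geq 1$, and we write
\[
\rho(m)=\prod_{k=1+g-m}^{g}(1-p^{-k})
\]
for the probability that $g$ independent uniform vectors span $\F_p^m$.
Thus $\rho(0)=1$, and $\rho(m)=0$ for $m>g$. The remaining notation is
recalled in Section~2.

\begin{theorem}\label{main}
Let $G$ be a Schur $\sigma$-ancestor group of rank $g$ and $p$-class $c$,
and let $n\geq c$. Put $m=h(G)$ if $n=c$, and $m=r(G)$ if $n>c$.
\begin{itemize}
\item[(i)] We have
\[
\Meas_n(G)=\frac{1}{|\Aut_\sigma(G)|}\,p^{g^2}\rho(g)\rho(m).
\]
\item[(ii)] If $G$ satisfies the kernel invariance property (KIP), then
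\[
\Meas_n(G)=\frac{y(G)^g}{|\Aut(G)|}\,p^{g^2}\rho(g)\rho(m).
\]
\end{itemize}
\end{theorem}

Part (ii) is \cite[Theorem 2.25]{BBH}. Part (i) was proved under KIP in
\cite[Corollary 2.30]{BBH}, and in general by Boston and Wood
\cite[Section 4]{BW}. The purpose of this article is to give a simpler
proof of both parts.

\subsection{Earlier proofs}

The proof in \cite{BBH} first counts arbitrary relations, following Boston
\cite{B}, and then passes to inverted relations by a comparison that uses
KIP and group homology. The closest work to ours is the shorter proof of
Boston and Wood, which is also explained in \cite[Section 2.4]{BBH2}.
Writing $X(P)$ for the set of elements of $P$ inverted by $\sigma$, and
$F_n$ for the free group of rank $g$ and $p$-class $n$, it has three steps.
\begin{itemize}
\item[(1)] Show that $X(G)$ is equidistributed modulo the Frattini
subgroup, and so count the equivariant epimorphisms $F_n\to G$ in terms of
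$|X(G)|$.
\item[(2)] For each kernel $R$, show that $X(R)$ is equidistributed modulo
$R^p[F_n,R]$, and so count the tuples of relations defining $R$ in terms
of $|X(R)|$.
\item[(3)] Show that taking fixed points is exact, deduce that
$|X(\,\cdot\,)|$ is multiplicative in extensions, and so cancel the
quantities introduced in (1) and (2).
\end{itemize}
The formula has since been recovered within the more general theories of
Liu, Wood and Zureick-Brown \cite[Section 7]{LWZB} and of Pink and Rubio
\cite{PR}.

\subsection{Combining generators and relations}

We replace these three steps with one observation. Write the $i$-th
relation in the form $\sigma(t_i)=t_i$, where $t_i$ is an arbitrary element
of the Frattini subgroup of $F_n$. In the group presented, $t_i$ is fixed
by $\sigma$ and the $i$-th generator $x_i$ is inverted. But an element of a
$p$-group is the product of a fixed element and an inverted element in
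exactly one way. Hence \emph{the image of the product $t_ix_i$ determines
the images of both $t_i$ and $x_i$}.

We therefore sort the presentations of $G$ by the image of
$(t_1x_1,\ldots,t_gx_g)$. This is a generating tuple of $G$, subject to no
condition involving $\sigma$, and once it is given, each $t_i$ ranges over
a coset of the kernel. No set of inverted elements has to be counted, so
there is nothing to cancel at the end.

The use of the products $t_ix_i$ is the only point for which we claim
novelty. The parametrization of relations by $t^{-1}\sigma(t)$ is from
\cite[Lemma 2.8]{BBH}, and generating tuples are split into fixed and
inverted parts, for another purpose, in the proof of
\cite[Theorem 2.29]{BBH}. From \cite{BW} we take the restriction to
equivariant epimorphisms and the use of multiplication by $-2$ on the space
of relations. The three lemmas below are known, and the earlier proofs
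rely on them too. We prove them here so that the argument depends only on
textbook facts about generators and relations.

\subsection{Organization of the paper}

Sections~\ref{prelim} and~\ref{measures} contain the definitions and the
lemmas. The count proving Theorem~\ref{main}(i) is in
Section~\ref{formula}, and part (ii) is deduced in Section~\ref{kip}.

\section{Schur $\sigma$-groups}

\subsection{Preliminaries}\label{prelim}

Subgroups of pro-$p$ groups are understood to be closed, and homomorphisms
to be continuous. For a pro-$p$ group $G$, we write $\Phi(G)$ for the
Frattini subgroup, $d(G)$ for the generator rank (or simply the rank), and
$r(G)=\dim H^2(G,\F_p)$ for the relation rank. Put $P_0(G)=G$ and
$P_{j+1}(G)=P_j(G)^p[G,P_j(G)]$. The \emph{$p$-class} of a finite $p$-group
$G$ is the least $c$ with $P_c(G)=1$.

\begin{definition}
A \emph{GI-automorphism} of $G$ is an automorphism of order $2$ inducing
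inversion on $G^{\ab}$. A \emph{Schur $\sigma$-group} of rank $g$ is a
pro-$p$ group $S$ with $d(S)=r(S)=g$ that has finite abelianization and
admits a GI-automorphism. A finite $p$-group of $p$-class $c\geq1$ is a
\emph{Schur $\sigma$-ancestor group} of rank $g$ if it is isomorphic to
$S/P_c(S)$ for such an $S$.
\end{definition}

An ancestor group inherits a GI-automorphism from $S$. We use the letter
$\sigma$ for the chosen involution on each group, and call a homomorphism
\emph{equivariant} if it commutes with $\sigma$. Following \cite{PR}, we
call an element $a$ \emph{even} if $\sigma(a)=a$ and \emph{odd} if
$\sigma(a)=a^{-1}$. We write $\Aut_\sigma(G)$ for the group of equivariant
automorphisms of $G$ and $y(G)$ for the number of even elements. If
$\sigma$ is a GI-automorphism, then all even elements lie in $\Phi(G)$,
because $\sigma$ acts as $-1$ on $G/\Phi(G)$. Finally, put
\[
\delta(a)=a^{-1}\sigma(a).
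\]

The following factorization is classical; see, for example,
\cite[Sections 3 and 4]{PR}.

\begin{lemma}\label{factor}
Let $P$ be a pro-$p$ group with an automorphism $\sigma$ such that
$\sigma^2=1$. Every $a\in P$ is uniquely a product $a=a^+a^-$ with $a^+$
even and $a^-$ odd. Moreover, $a^-=\delta(a)^{-1/2}$.
\end{lemma}

\begin{proof}
The power is defined since $-1/2\in\Z_p$. If $a=es$ with $e$ even and $s$
odd, then $\delta(a)=s^{-2}$, which gives uniqueness. Conversely,
$\delta(a)$ is odd, and hence so is $s=\delta(a)^{-1/2}$. The element
$as^{-1}$ is even, since $\sigma(as^{-1})=a\delta(a)s=as^{-1}$.
\end{proof}

The next lemma is deduced in \cite[Section 2.1]{BBH} from theorems of Hall
and Schur--Zassenhaus. It shows in particular that $y(G)$ and
$|\Aut_\sigma(G)|$ do not depend on the choice of $\sigma$.

\begin{lemma}\label{conjugate}
Any two GI-automorphisms $\sigma,\tau$ of a finite $p$-group $G$ are
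conjugate in $\Aut(G)$. Hence two finite $p$-groups with GI-automorphisms
are equivariantly isomorphic as soon as they are isomorphic.
\end{lemma}

\begin{proof}
The automorphism $u=\tau\sigma$ is trivial on $G/\Phi(G)$. So
$\langle u\rangle$ acts on the $|\Phi(G)|^{d(G)}$ tuples lifting a given
basis of $G/\Phi(G)$, and it acts freely because these tuples generate $G$.
Thus $u$ has odd order, and $u=w^2$ for some power $w$ of $u$. From
$\sigma u\sigma=u^{-1}$ we get $w\sigma w^{-1}=w^2\sigma=\tau$.
\end{proof}

\subsection{Measures of $p$-groups}\label{measures}

Let $F$ be the free pro-$p$ group on $x_1,\ldots,x_g$, with
$\sigma(x_i)=x_i^{-1}$. For $n\geq1$, let $F_n$ be the finite $p$-group
$F/P_n(F)$; we keep the names $x_i$ and $\sigma$ in this quotient.

\begin{definition}
Let $X_n$ be the set of odd elements of $\Phi(F_n)$. Then $\Meas_n(G)$ is
the proportion of tuples in $X_n^g$ whose normal closure in $F_n$ has
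quotient isomorphic to $G$.
\end{definition}

For a normal subgroup $N$ of a finitely generated pro-$p$ group $P$, put
$N^*=N^p[P,N]$. We use three standard facts \cite[Section 3.9]{NSW}.
Finitely many elements generate $P$ if and only if they span $P/\Phi(P)$.
Finitely many elements of $N$ generate it as a normal subgroup if and only
if they span $N/N^*$. If $P=F$ and $d(F/N)=g$, then $\dim N/N^*=r(F/N)$.

Let $G$ be a finite $p$-group of rank $g$ and $p$-class $c\leq n$. The
epimorphisms $\phi\colon F_n\to G$ correspond, through the values
$\phi(x_i)$, to the generating $g$-tuples of $G$, of which there are
$|G|^g\rho(g)$. Each $\phi$ induces a bijection on Frattini quotients, so
\begin{equation}\label{frattini}
\phi^{-1}(\Phi(G))=\Phi(F_n).
\end{equation}
Let $R=\ker\phi$. The number $m=\dim R/R^*$ does not depend on $\phi$.
Indeed, given another epimorphism $\phi'$, send each $x_i$ to a
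$\phi$-preimage of $\phi'(x_i)$. This defines an endomorphism $\alpha$ of
$F_n$ with $\phi'=\phi\alpha$. It is bijective on the Frattini quotient,
and so is an automorphism.

If $M$ is the preimage of $R$ in $F$, then $R/R^*=M/M^*P_n(F)$. For $n=c$,
the dimension of this space is by definition $h(G)$, the $p$-multiplicator
rank of $G$ minus its nuclear rank. For $n>c$, we have
$P_n(F)\subseteq P_c(F)^*\subseteq M^*$, and the dimension is $r(G)$. So
$m$ is the number appearing in Theorem~\ref{main}.

The Schur condition enters only through the following form of an
observation of Koch and Venkov \cite{KV}.

\begin{lemma}\label{minus}
Let $G$, $n$ and $m$ be as in Theorem~\ref{main}, and suppose that
$m\leq g$. If $R$ is the kernel of an equivariant epimorphism
$\phi\colon F_n\to G$, then $\sigma$ acts as $-1$ on $R/R^*$.
\end{lemma}

\begin{proof}
We have $G\cong S/P_n(S)$ for a pro-$p$ group $S$ with a GI-automorphism,
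finite abelianization and $r(S)\leq d(S)=g$. For $n=c$ this holds by
definition, and for $n>c$ we can take $S=G$. By Lemma~\ref{conjugate}, we
may take the projection $S\to G$ to be equivariant.

Lift each $\phi(x_i)$ to $S$. The odd part of the lift is again a lift, by
the uniqueness in Lemma~\ref{factor}. Sending the $x_i$ to these odd lifts
defines an equivariant map $F\to S$, which is onto since
$P_n(S)\subseteq\Phi(S)$. Let $N$ be its kernel. The image $L$ of $N$ in
$F^{\ab}=\Z_p^g$ has finite index, so $\dim L/pL=g$. As
$\dim N/N^*=r(S)\leq g$, the equivariant surjection $N/N^*\to L/pL$ is an
isomorphism. Hence $\sigma$ acts as $-1$ on $N/N^*$. The preimage of $R$ in
$F$ is $NP_n(F)$, so $R/R^*$ is an equivariant quotient of $N/N^*$.
\end{proof}

\subsection{The formula for $\Meas_n$}\label{formula}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
If $m>g$, then $g$ relations cannot present $G$ as a quotient of $F_n$, and
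both sides vanish. So assume that $m\leq g$.

For $t=(t_1,\ldots,t_g)\in\Phi(F_n)^g$, let $N_t$ be the normal closure in
$F_n$ of $\delta(t_1),\ldots,\delta(t_g)$. By Lemma~\ref{factor}, this is
also the normal closure of $(t_1^-,\ldots,t_g^-)$, and that tuple is
uniform in $X_n^g$ when $t$ is uniform. Thus $N_t$ is $\sigma$-invariant,
and $\Meas_n(G)$ is the proportion of $t$ with $F_n/N_t\cong G$. Let $\PP$
be the set of pairs $(t,\phi)$ in which $\phi\colon F_n\to G$ is an
equivariant epimorphism with kernel $N_t$. Sorting the pairs by $t$ and
using Lemma~\ref{conjugate}, we get
\begin{equation}\label{first}
|\PP|=|\Phi(F_n)|^g\,\Meas_n(G)\,|\Aut_\sigma(G)|.
\end{equation}

Now sort the pairs by the tuple
\[
z=\bigl(\phi(t_1x_1),\ldots,\phi(t_gx_g)\bigr),
\]
which generates $G$ because the $t_i$ lie in $\Phi(F_n)$. The element
$\phi(x_i)$ is odd, and $\phi(t_i)$ is even because $\phi(\delta(t_i))=1$.
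So, by Lemma~\ref{factor}, a pair in $\PP$ lies over $z$ if and only if
\begin{equation}\label{split}
\phi(x_i)=z_i^-\qquad\text{and}\qquad\phi(t_i)=z_i^+\qquad(1\leq i\leq g).
\end{equation}

Fix any generating tuple $z\in G^g$. Since $z_i^+\in\Phi(G)$, the odd
elements $z_i^-$ generate $G$. Hence the first condition in \eqref{split}
defines a unique equivariant epimorphism $\phi$; let $R$ be its kernel.
The second condition says that $t_i=a_ib_i$ with $b_i\in R$, where $a_i$ is
a fixed preimage of $z_i^+$. Every such $t_i$ lies in $\Phi(F_n)$ by
\eqref{frattini}, and satisfies $\delta(t_i)\in R$ because $z_i^+$ is even.
Thus $(t,\phi)\in\PP$ exactly when the classes $[\delta(t_i)]$ span
$R/R^*$. By Lemma~\ref{minus},
\[
[\delta(t_i)]=[b_i^{-1}\,\delta(a_i)\,\sigma(b_i)]=[\delta(a_i)]-2[b_i].
\]
As $(b_1,\ldots,b_g)$ runs over $R^g$, these are $g$ independent uniform
vectors in a space of dimension $m$. So there are $|R|^g\rho(m)$ pairs over
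each $z$, where $|R|=|F_n|/|G|$. Therefore
\begin{equation}\label{second}
|\PP|=|G|^g\rho(g)\cdot|R|^g\rho(m)=|F_n|^g\rho(g)\rho(m).
\end{equation}
Since $|F_n|=p^g|\Phi(F_n)|$, comparing \eqref{first} and \eqref{second}
gives the formula.
\end{proof}

\begin{remark}
The right side of \eqref{second} also counts the pairs consisting of an
arbitrary epimorphism $F_n\to G$ and a $g$-tuple that normally generates
its kernel. This explains why the formula differs from the one for
unrestricted relations (see \cite{B} and the proof of
\cite[Theorem 2.25]{BBH}) only in having $\Aut_\sigma(G)$ in place of
$\Aut(G)$.
\end{remark}

\begin{example}
Let $p=3$ and $g=n=2$, so that $p^{g^2}\rho(g)=48$. By the computations in
\cite[Section 2]{BBH}, there are three ancestor groups of $3$-class $2$,
with $h(G)=2,1,0$ and $|\Aut_\sigma(G)|=48,108,3888$ respectively. Since
$\rho(2)=16/27$ and $\rho(1)=8/9$, their measures are $16/27$, $32/81$ and
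$1/81$. These are the values found there by listing the relations.
\end{example}

\subsection{Groups satisfying KIP}\label{kip}

\begin{definition}
A finite $p$-group $G$ of rank $g$ satisfies the \emph{kernel invariance
property} (KIP) if every epimorphism $F\to G$ has $\sigma$-invariant
kernel.
\end{definition}

Theorem~\ref{main}(ii) follows from part (i) and the next result, whose
``if'' direction is \cite[Theorem 2.29]{BBH}.

\begin{theorem}
Let $G$ be a finite $p$-group of rank $g$ with a GI-automorphism $\sigma$.
Then $|\Aut(G)|=y(G)^g\,|\Aut_\sigma(G)|$ if and only if $G$ satisfies KIP.
\end{theorem}

\begin{proof}
Let $e$ be the number of equivariant epimorphisms $F\to G$, that is, of
generating $g$-tuples of odd elements. A tuple generates $G$ exactly when
its odd parts do, so by Lemma~\ref{factor} there are $y(G)^ge$ epimorphisms
in all. In particular, $e>0$, and the number of kernels is
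$y(G)^ge/|\Aut(G)|$. By Lemma~\ref{conjugate}, the $\sigma$-invariant
kernels are precisely the kernels of equivariant epimorphisms, and so they
number $e/|\Aut_\sigma(G)|$. KIP is the statement that these two numbers
are equal.
\end{proof}

\begin{thebibliography}{BBH2}

\bibitem[B]{B}
N.~Boston, \emph{Random pro-$p$ groups and random Galois groups},
Ann. Sci. Math. Qu\'ebec \textbf{32} (2008), 125--138.

\bibitem[BBH]{BBH}
N.~Boston, M.~R.~Bush and F.~Hajir, \emph{Heuristics for $p$-class towers
of imaginary quadratic fields}, with an appendix by J.~Blackhurst,
Math. Ann. \textbf{368} (2017), 633--669; arXiv:1111.4679.

\bibitem[BBH2]{BBH2}
N.~Boston, M.~R.~Bush and F.~Hajir, \emph{Heuristics for $p$-class towers
of real quadratic fields}, J. Inst. Math. Jussieu \textbf{20} (2021),
1429--1452; arXiv:1803.04047.

\bibitem[BW]{BW}
N.~Boston and M.~M.~Wood, \emph{Non-abelian Cohen--Lenstra heuristics over
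function fields}, Compos. Math. \textbf{153} (2017), 1372--1390;
arXiv:1604.03433.

\bibitem[CL]{CL}
H.~Cohen and H.~W.~Lenstra, Jr., \emph{Heuristics on class groups of number
fields}, in Number theory, Noordwijkerhout 1983, Lecture Notes in Math.
\textbf{1068}, Springer, 1984, 33--62.

\bibitem[FW]{FW}
E.~Friedman and L.~C.~Washington, \emph{On the distribution of divisor
class groups of curves over a finite field}, in Th\'eorie des nombres
(Qu\'ebec, 1987), de Gruyter, 1989, 227--239.

\bibitem[KV]{KV}
H.~Koch and B.~B.~Venkov, \emph{\"Uber den $p$-Klassenk\"orperturm eines
imagin\"ar-quadratischen Zahlk\"orpers}, Ast\'erisque \textbf{24--25}
(1975), 57--67.

\bibitem[LWZB]{LWZB}
Y.~Liu, M.~M.~Wood and D.~Zureick-Brown, \emph{A predicted distribution for
Galois groups of maximal unramified extensions}, Invent. Math.
\textbf{237} (2024), 49--116; arXiv:1907.05002.

\bibitem[NSW]{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number
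fields}, 2nd ed., Springer, 2008.

\bibitem[PR]{PR}
R.~Pink and L.~\'A.~Rubio, \emph{A Cohen--Lenstra heuristic for Schur
$\sigma$-groups}, preprint (2025), arXiv:2505.05569.

\end{thebibliography}

\end{document}
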